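\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ck}{\mathsf{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Mean-field limits through avalanches for\\ integrate-and-fire networks with frozen random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

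\begin{abstract}
We consider $N$ noisy leaky integrate-and-fire neurons with instantaneous transmission. The synaptic weights are drawn once, independently, with mean and variance both of order $1/N$. Dynamical mean-field theory predicts that a typical neuron receives a Gaussian input with the second moments of its own spike train. When the disorder is strong, a positive fraction of the network fires in zero time, and this prediction no longer specifies the dynamics. We formulate a mean-field problem that resolves these avalanches, prove that it has exactly one global solution, and show that the network converges to it. There is no restriction on the coupling strength or the time horizon, and the graph may be dense or have any diverging mean degree. The convergence proof represents the disorder by impact and exposure vectors, resembling those of Feinstein and S{\o}jmark, with types that are generated by the spike trains themselves.
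\end{abstract}

\section{Introduction}

Our subject is a network of spiking neurons in which every spike is felt at once, with a strength and a sign that vary from one synapse to the next. Write $X_i$ for the distance of neuron $i$ below its firing threshold and $J_i(t)$ for the number of its spikes up to time $t$. While the neuron is active,
\begin{equation}\label{eq:network}
dX_i(t)=(b-\lambda X_i(t))\,dt+dB_i(t)-\sum_{j=1}^N w_{ij}\,dJ_j(t),
\end{equation}
where the $B_i$ are independent Brownian motions. The neuron fires when $X_i$ reaches zero. It is then inactive for a refractory period, after which it is released at a reset position. The weights are i.i.d.\ with mean $\mu/N$ and variance close to $g^2/N$. They are \emph{frozen}: the same $w_{ij}$ is used every time $j$ fires.

In this scaling the disorder survives the limit $N\to\infty$. Dynamical mean-field theory predicts that a typical neuron obeys
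\begin{equation}\label{eq:dmft}
\begin{cases}
dX(t)=(b-\lambda X(t))\,dt+dB(t)-\mu\,dL(t)-dY(t),\\[3pt]
L(t)=\E[J(t)],\qquad \E[Y(t)Y(t')]=g^2\,\E[J(t)J(t')],
\end{cases}
\end{equation}
where $J$ counts its spikes and $Y$ is a centred Gaussian process independent of $B$.

System \eqref{eq:dmft} contains a positive feedback loop, since more firing produces more noise and hence more firing. For large $g$ this forces $L$ to jump, even if the network is inhibitory on average. We call such a jump an \emph{avalanche}. The equations say neither how large it is nor which neurons take part. Moreover, the order of firing within an avalanche depends on weights that have already acted on the network, so the kicks cannot be treated as fresh noise.

We show that the network nevertheless has a deterministic mean-field limit for all time, and we characterise this limit as the unique solution of a completed form of \eqref{eq:dmft}.

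\subsection{Dilated time and standing assumptions}

An avalanche takes no real time, so we follow it on a second scale $s$, called \emph{dilated time}. A \emph{clock} is a non-decreasing, unbounded, $1$-Lipschitz function $\ck$ on $[0,\infty)$ with $\ck(0)=0$. Its value $\ck(s)$ is the real time that has elapsed at dilated time $s$. We associate with it the functions
\[
\cD(s):=\frac{s-\ck(s)}{g^2},\qquad \rho(t):=\min\{s:\ck(s)=t\}.
\]
The first of these will be the number of transmitted spikes per neuron.

The private randomness of a neuron is $\omega=(B,(\xi_k)_{k\ge0},(\varsigma_k)_{k\ge1})$. It consists of a Brownian motion, the initial and reset positions, and the refractory periods. Given a clock and a continuous path $Y$ starting at zero, the neuron \emph{driven by} $(\ck,Y)$ is active on the intervals $[\rho_k,\tau_{k+1})$ defined by $\rho_0=0$ and
\begin{equation}\label{eq:neuron}
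\begin{cases}
dX(s)=(b-\lambda X(s))\,d\ck(s)+dB(\ck(s))-\mu\,d\cD(s)-dY(s),\quad X(\rho_k)=\xi_k,\\[3pt]
\tau_{k+1}=\inf\{s\ge\rho_k:X(s)\le0\},\qquad \rho_{k+1}=\rho\bigl(\ck(\tau_{k+1})+\varsigma_{k+1}\bigr).
\end{cases}
\end{equation}
Its spike count is $M(s):=\#\{k\ge1:\tau_k\le s\}$. To solve the linear equation, put $W:=B\circ\ck-Y$ and
\begin{equation}\label{eq:U}
U(s):=\int_0^s e^{\lambda\ck}\,(dW+b\,d\ck-\mu\,d\cD),\qquad m^u_s:=\max_{u\le v\le s}\bigl(U(u)-U(v)\bigr).
\end{equation}
The $dW$ integral is defined by integration by parts, and $m^u_s:=0$ for $u>s$. Then
\begin{equation}\label{eq:passage}
\tau_{k+1}\le s\quad\Longleftrightarrow\quad e^{\lambda\ck(\rho_k)}\xi_k\le m^{\rho_k}_s .
\end{equation}

\begin{assump}[Single neuron]\label{ass:neuron}
We have $b,\mu\in\R$, $\lambda\ge0$ and $g>0$. The components of $\omega$ are independent. The variable $\xi_0$ has density $p_0$, and for $k\ge1$ the variables $\xi_k$ and $\varsigma_k$ have densities $p$ and $q$. All three densities are $C^1$ with compact support in $(0,\infty)$.
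\end{assump}

We write $\mathbb{W}$ for the law of $\omega$, $F_0$ and $F$ for the distribution functions of $p_0$ and $p$, and $r:=\min\operatorname{supp}q>0$. Two spikes of one neuron are thus at least $r$ apart in real time.

\begin{assump}[Weights]\label{ass:weights}
For each $N$, the $w_{ij}$ are i.i.d.\ and independent of the i.i.d.\ variables $\omega_1,\dots,\omega_N$. They satisfy $\E[w_{ij}]=\mu/N$ and $N\Var(w_{ij})\to g^2$. There are a constant $C_0$ and numbers $K=K_N\le N$ with $K\to\infty$ such that
\[
\E|w_{ij}|^k\le k!\,C_0^k\,K^{1-k/2}/N,\qquad k\ge1.
\]
\end{assump}

For example, let the $\zeta_{ij}$ have a fixed centred law with unit variance and an exponential moment. The assumption covers the dense network $w_{ij}=\mu/N+g\zeta_{ij}/\sqrt N$. It also covers $w_{ij}=\chi_{ij}(\mu/K+g\zeta_{ij}/\sqrt K)$ with independent Bernoulli$(K/N)$ variables $\chi_{ij}$, however slowly the mean degree $K$ diverges.

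\subsection{Background and related literature}

Self-consistent equations of the form \eqref{eq:dmft} originate in the theory of random rate networks \cite{SCS88}. For integrate-and-fire neurons they have been studied numerically \cite{Lerchner06,DWL14} and put forward as a conjecture \cite{vMvA19}. The rigorous literature on frozen weights in this scaling includes \cite{BG95,CT13,DLZ21,AH26,Tou26}, where the units interact through a drift, and \cite{MS02}, where time is discrete. Avalanches do not occur in those models. The same is true of \cite{ELL21}, where neurons fire at a finite rate and the kicks are resampled at each spike.

For hard thresholds with instantaneous transmission, Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT15} characterised the limit points through blow-ups when all weights equal $\mu/N$. Feinstein and S{\o}jmark \cite{FS21} did so for absorbed particles with heterogeneous weights $u^j\cdot v^i/N$. In both cases the variance of a weight is $O(N^{-2})$, so the interaction generates no noise in the limit.

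The noise generated by the network is retained in the model of Brunel and Hakim \cite{BH99}, which replaces $\E[J(t)J(t')]$ by $L(t\wedge t')$. This Markovian closure can blow up even for inhibitory networks \cite{CPSS15}. Dou and Zhou \cite{DZ22} and, for a related model, Taillefumier, Whitman and Sadun \cite{TW22,ST22} continued solutions past blow-up by dilating time. We borrow that device. Those works do not derive their equations from a network; see the discussions in \cite[Section 1.2]{CR25} and \cite[Section 1.1]{HPRS26}. Note also that the closure differs from \eqref{eq:dmft} as soon as a neuron can fire twice.

We know of no earlier formulation of the frozen-weight limit through avalanches, and of no uniqueness or convergence theorem for it. Random resets and refractory periods are a modelling choice that we take from \cite{HPRS26}.

\subsection{Outline of the method}

In \cite{FS21}, a heterogeneous interaction is described by pairing an \emph{impact} vector of the sender with an \emph{exposure} vector of the receiver. The feedback then passes through finitely many aggregate processes. An i.i.d.\ matrix has no such low-rank structure, but it acquires one along a trajectory. Cut time into cells, and let the \emph{type} of a neuron be the list of cells in which its spikes are transmitted. At the cell boundaries the input has a form like that used in \cite{FS21}, and the exposure of a neuron to a type is the sum of its weights from that type.

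The types depend on the weights, so the task is to show that these exposures are still Gaussian. We reveal the matrix only through the sums that the dynamics require, in the spirit of Bolthausen's conditioning technique \cite{Bol14}. A neuron needs its individual weights only during short periods, mainly just before it fires. A bound that holds simultaneously for all firing patterns shows that those weights contribute little. The few neurons that behave otherwise are handled by a union bound. As in \cite{DIRT15,FS21}, we conclude by the almost sure continuity of hitting times under the limiting law.

Uniqueness rests on the observation that, on short intervals of dilated time, the total noise is exactly a Brownian motion, inside and outside avalanches. Two solutions can then differ only through their clocks and through the covariance between this Brownian motion and the past. We control both in the uniform norm by Gaussian interpolation \cite{Sle62,CCK15}. The gain of a small factor on short intervals is analogous to the comparison argument of \cite{HLS19}.

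\section{Well-posedness and mean-field convergence}

We first state the mean-field problem and describe its jumps. We then give the well-posedness theorem and connect the problem to the network.

\subsection{The mean-field problem and its jumps}

\begin{defn}[Solution]\label{def:solution}
A \emph{solution} consists of a clock $\ck$ and the law of a continuous centred Gaussian process $Y$, taken independent of $\omega$, such that the neuron driven by $(\ck,Y)$ satisfies
\begin{equation}\label{eq:MF}
\begin{cases}
\cL(s)=\E[M(s)],\qquad \displaystyle\ck(s)=\max_{u\le s}\bigl(u-g^2\cL(u)\bigr),\\[6pt]
\theta(s)=\min\{u:\cL(u)=\cD(s)\},\\[4pt]
\E[Y(s)Y(s')]=g^2\,\E\bigl[M(\theta(s))M(\theta(s'))\bigr].
\end{cases}
\end{equation}
\end{defn}

The function $\cL$ is continuous by Lemma \ref{lem:hitting} below. The formula for the clock gives $\cD\le\cL$, so $\theta(s)$ exists and is at most $s$.

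One can read \eqref{eq:MF} as a queue. The mass of emitted spikes is $\cL$, the mass of transmitted spikes is $\cD$, and real time advances only when the two agree. The spikes transmitted by time $s$ are those emitted by time $\theta(s)$.

To return to real time, let $\mathsf{s}(t):=\max\{s:\ck(s)=t\}$. We have $s-g^2\cL(s)=t$ both at $s=\rho(t)$ and at $s=\mathsf{s}(t)$. Hence $J:=M\circ\mathsf{s}$, $L:=\cL\circ\mathsf{s}$ and $Y\circ\mathsf{s}$ satisfy the second line of \eqref{eq:dmft} at all times. The avalanches are the intervals on which the clock stands still.

\begin{prop}[Avalanches]\label{prop:jumps}
Every solution satisfies, with $L(0-):=0$,
\begin{equation}\label{eq:jump}
L(t)-L(t-)=\inf\bigl\{x>0:\cL(\rho(t)+g^2x)-\cL(\rho(t))<x\bigr\},\qquad t\ge0.
\end{equation}
If all other parameters are fixed and $g$ is large enough, then $L$ has a jump.
\end{prop}

\begin{proof}
We have $g^2(L(t)-L(t-))=\mathsf{s}(t)-\rho(t)$ and $\mathsf{s}(t)=\inf\{s>\rho(t):s-g^2\cL(s)>t\}$. This gives \eqref{eq:jump}.

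By Lemma \ref{lem:window} below, $W$ is a Brownian motion on $[0,r/2]$. Thus $U(r/2)$ is Gaussian with variance at least $r/2$, and its mean is bounded uniformly in $g\ge1$. By \eqref{eq:passage}, $\cL(r/2)\ge c$ for a constant $c>0$ independent of $g\ge1$. If $g^2c>r/2$, then $r/2-g^2\cL(r/2)<0$, and the clock is constant near $r/2$.
\end{proof}

Formula \eqref{eq:jump} is the counterpart of the physical jump condition of \cite{DIRT15}. The difference is that transmitting a mass $x$ of spikes now moves each neuron along a Gaussian path, instead of translating all neurons by the same amount.

\subsection{Global well-posedness}

\begin{thm}[Existence and uniqueness through avalanches]\label{thm:unique}
Under Assumption \ref{ass:neuron}, the problem \eqref{eq:MF} has exactly one solution on $[0,\infty)$.
\end{thm}

Existence follows from Proposition \ref{prop:limit}, applied for instance to Gaussian weights. Uniqueness is proved in Section \ref{sec:unique}.

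\subsection{The finite network}

Equation \eqref{eq:network} needs a rule for cascades, because the kicks have both signs and their order matters. We transmit spikes one at a time, in order of emission, with ties broken by index. In dilated time the rule is as follows.
\begin{itemize}
\item While no spike is waiting, real time runs at unit speed.
\item Otherwise real time stands still and the oldest waiting spike is \emph{delivered}. This takes dilated time $g^2/N$. If the sender is $j$, every active $X_i$ is lowered by $w_{ij}$ at constant speed.
\item A neuron that reaches zero fires, becomes inactive, and adds its spike to the queue.
\end{itemize}
Spreading a kick over an interval only serves to order the neurons that it triggers. There are finitely many events in bounded time, so the network is well defined.

Let $M_j$ count the spikes emitted by $j$. Let $\hat M_j$ be the continuous function that rises linearly by one during each delivery from $j$ and is otherwise constant. With $\bar w_{ij}:=w_{ij}-\mu/N$, set
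\[
\cL^N:=\frac1N\sum_jM_j,\qquad \cD^N:=\frac1N\sum_j\hat M_j,\qquad Y_i:=\sum_j\bar w_{ij}\hat M_j .
\]
The real time $\ck^N(s)=s-g^2\cD^N(s)$ is the idle time of the queue, so
\begin{equation}\label{eq:idle}
\ck^N(s)=\sup_{u\le s}\bigl(u-g^2\cL^N(u)\bigr).
\end{equation}
Neuron $i$ is the neuron \eqref{eq:neuron} driven by $(\ck^N,Y_i)$. Writing $\boldsymbol\tau_i\in[0,\infty]^{\mathbb N}$ for its sequence of spike times, we consider
\[
\mathbf{P}^N:=\frac1N\sum_{i=1}^N\delta_{(\omega_i,Y_i,\boldsymbol\tau_i)} .
\]
Paths carry the topology of locally uniform convergence, and sequences carry the product topology.

\begin{thm}[Mean-field convergence through avalanches]\label{thm:conv}
Let Assumptions \ref{ass:neuron} and \ref{ass:weights} hold. Let $\ck$ be the clock of the solution to \eqref{eq:MF}, and let $\mathbf P$ be the law of $(\omega,Y,\boldsymbol\tau)$ for this solution. Then $(\ck^N,\mathbf P^N)\to(\ck,\mathbf P)$ in probability.

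In particular, the empirical law of the real spike times converges in probability to the law of $(\ck(\tau_k))_{k\ge1}$, and $N^{-1}\sum_iJ_i(t)\to L(t)$ in probability at every continuity point of $L$.
\end{thm}

The theorem follows from the tightness in Proposition \ref{prop:tight}, the identification of limit points in Proposition \ref{prop:limit}, and uniqueness.

\section{Limit points of the network}\label{sec:limit}

Fix a horizon $S\ge1$ and put $R:=\lceil(S+2)/r\rceil+1$. No neuron fires or becomes active more than $R$ times before dilated time $S+2$. Constants $C$ may depend on $S$ and on the model, but not on $N$ or on the small mesh $h$ used below. We write $\osc_h$ for the modulus of continuity at scale $h$ on $[0,S+1]$.

\subsection{Tightness}

The firing pattern depends on the weights. We therefore begin with a bound that holds for many patterns at once.

\begin{lem}[Simultaneous bound]\label{lem:union}
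Let $v_{ij}$ be either $\bar w_{ij}$ or $|w_{ij}|-\E|w_{ij}|$, and let $H\ge1$. Let $\mathcal A$ be a deterministic family of at most $e^{HN}$ matrices with entries bounded by $c_0$ and with $\sum_jA_{ij}^2\le\delta N$ for every $i$. Then
\[
\E\max_{A\in\mathcal A}\frac1N\sum_i\Bigl|\sum_jv_{ij}A_{ij}\Bigr|\le C\bigl(\sqrt{\delta H}+H/\sqrt K\bigr),
\]
where $C$ depends only on $C_0$ and $c_0$.
\end{lem}

\begin{proof}
Expanding the exponential and using Assumption \ref{ass:weights} gives $\log\E e^{zv_{ij}}\le2C_0^2z^2/N$ for $|z|\le\sqrt K/(2C_0)$. Remove the absolute values by choosing a sign for each row. This leaves at most $e^{(H+1)N}$ sums $Z=\sum_{i,j}\pm v_{ij}A_{ij}$. Each satisfies $\log\E e^{zZ}\le2C_0^2z^2\delta N$ for $0<z\le z_0:=\sqrt K/(2C_0c_0)$. By Jensen's inequality,
\[
\E\max Z\le(H+1)N/z+2C_0^2z\delta N.
\]
Take $z=z_0\wedge\sqrt{H/\delta}$.
\end{proof}

Define the overlap $Q^N(s,s'):=N^{-1}\sum_j\hat M_j(s)\hat M_j(s')$.

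\begin{prop}[Tightness]\label{prop:tight}
For $0<h\le1/2$,
\begin{equation}\label{eq:modulus}
\limsup_{N\to\infty}\frac1N\sum_i\E[\osc_hY_i]\le C\sqrt{h\log(1/h)}.
\end{equation}
The sequence $(\ck^N,Q^N,\mathbf P^N)$ is tight.
\end{prop}

\begin{proof}
List the senders $j_1,j_2,\dots$ of the deliveries that start before $S+1$. There are at most $CN$ of them. The path $Y_i$ is the linear interpolation of $l\mapsto\sum_{l'\le l}\bar w_{ij_{l'}}$, evaluated at $N\cD^N(s)$, and $\cD^N$ is $g^{-2}$-Lipschitz.

Cut the list into consecutive blocks of length $\nu=\delta N$, and let each row $i$ choose one block. Consider the matrix whose $(i,j)$ entry counts the occurrences of $j$ in the block chosen by $i$. Its entries are at most $R$, and the squared norm of each row is at most $R\nu$. It is determined by the choices of the rows and by the at most $R$ blocks in which each sender occurs. There are therefore at most $e^{H_\delta N}$ such matrices, with $H_\delta=C\log(2+1/\delta)$. Lemma \ref{lem:union} gives
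\[
\E\,\frac1N\sum_i\max_{\text{blocks}}\Bigl|\sum_{l\in\text{block}}\bar w_{ij_l}\Bigr|\le C\bigl(\sqrt{\delta H_\delta}+H_\delta/\sqrt K\bigr).
\]
Use this for $\nu=2^k\lceil N/K\rceil\le hN$, $k\ge0$. The bounds sum to at most $C\sqrt{h\log(1/h)}+C(\log K)^2/\sqrt K$.

Within a block of length $\lceil N/K\rceil$, bound the oscillation by the sum of the $|w_{ij_l}|+|\mu|/N$. Lemma \ref{lem:union}, applied to $|w_{ij}|-\E|w_{ij}|$, and the bound $\E|w_{ij}|\le C_0\sqrt K/N$ show that this contributes at most $C(\log K)/\sqrt K$. Dyadic chaining now gives \eqref{eq:modulus}.

It follows that the mean measures $\E[\mathbf P^N]$ are tight, and hence so are the random measures $\mathbf P^N$. The functions $\ck^N$ and $Q^N$ are locally Lipschitz, uniformly in $N$. Finally, $\cD^N\le\cL^N\le1+\ck^N/r$ gives $\ck^N(s)\ge(s-g^2)/(1+g^2/r)$, so every limit of the $\ck^N$ is a clock.
\end{proof}

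\subsection{Behaviour near the threshold}

\begin{lem}[Continuity of the spike times]\label{lem:hitting}
Fix a clock $\ck$ and a continuous path $Y$. For $\mathbb W$-almost every $\omega$, the map $(\omega,Y,\ck)\mapsto\boldsymbol\tau$ is continuous at the given point. Moreover, $\mathbb W(\tau_k=s)=0$ for all $k\ge1$ and $s<\infty$.
\end{lem}

\begin{proof}
The path $U$ depends continuously on $(B,Y,\ck)$. By \eqref{eq:passage}, $\tau_{k+1}$ is the first time the continuous non-decreasing function $s\mapsto m^{\rho_k}_s$ reaches the level $e^{\lambda\ck(\rho_k)}\xi_k$. Similarly, $\rho_k$ is the first time $\ck$ reaches the level $\ck(\tau_k)+\varsigma_k$. In each case the level has a density, conditionally on the function. Almost surely it therefore avoids the countably many values at which the function is flat, the supremum of the function, and its value at any given time. At such a level the passage time is continuous in both the function and the level. The claims follow by induction on $k$.
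\end{proof}

We also need a quantitative statement for the finite network. Put
\[
\eta:=h^{1/3},\qquad \ell:=h^{1/6}.
\]
Call neuron $i$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(a)] On every subinterval of $[0,S+1]$ of length at most $2h$ that lies in one active period, $X_i$ oscillates by less than $\eta$.
\item[(b)] If $i$ is active at a time $s\le S+1$ and $X_i(s)\le\eta$, then $i$ fires by time $s+\ell$.
\end{itemize}

\begin{lem}[Most neurons are regular]\label{lem:regular}
We have
\[
\lim_{h\downarrow0}\limsup_{N\to\infty}\frac1N\sum_i\Prob(i\text{ is not regular})=0.
\]
\end{lem}

\begin{proof}
While $i$ is active, $|X_i|\le C(1+\sup|B_i|+\sup|Y_i|)$, with suprema over $[0,S+1]$. By \eqref{eq:neuron}, \eqref{eq:modulus} and Markov's inequality, the expected fraction of neurons violating (a) is asymptotically at most $C\sqrt{h\log(1/h)}/\eta$.

For (b), fix $i$ and $k$. Consider the auxiliary network in which $i$ is not allowed to fire after its release time $\rho_k$, and simply continues to follow the first line of \eqref{eq:neuron}. This network agrees with the original one until the next spike of $i$. Its clock, the path $Y_i$ and the time $\rho_k$ do not depend on the position $\xi_k$ of neuron $i$.

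Partition time into intervals $I$ of length $\ell$. In the auxiliary network, the minimum of $X_i$ over $I\cap[\rho_k,\infty)$ increases in $\xi_k$ with slope at least $e^{-\lambda(S+2)}$. It therefore lies in $(0,\eta]$ with probability at most $C\eta$. If (b) fails at a time $s\in I$ during this active period, then the minimum does lie in $(0,\eta]$. Summing over $I$ and $k$ shows that (b) fails with probability at most $C\eta/\ell$.
\end{proof}

\subsection{Types generated by the dynamics}

Take $h$ so small that $2h<r$ and $\eta$ lies below the supports of $p_0$ and $p$, and take $N>g^2/h$. Let $n:=\lceil S/h\rceil$. For $0\le c\le n$, let the \emph{grid time} $s_c$ be the first time in $[ch,\infty)$ that is not interior to a delivery. The $c$-th \emph{cell} is $(s_{c-1},s_c]$. It has length at most $2h$, so it contains at most $2hN/g^2$ deliveries. A spike is delivered at the real time of its emission, so each neuron has at most one delivery per cell.

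The \emph{type} of $j$ is the word $a_j\in\{0,1\}^n$ with $a_j(c)=1$ if a spike of $j$ is delivered in cell $c$. It belongs to the set $\mathcal T$ of words with at most $R$ ones, and $|\mathcal T|\le(n+1)^R$. Let $N_a$ be the number of neurons of type $a$. Since $\hat M_j(s_c)$ depends only on $a_j$,
\[
Y_i(s_c)=\sum_{a:N_a>0}v^i_a\,\frac1N\sum_ju^j_a\hat M_j(s_c),\qquad u^j_a:=\frac{N}{N_a}\one_{a_j=a},\quad v^i_a:=\sum_{j:a_j=a}\bar w_{ij}.
\]
This resembles the impact and exposure form of \cite{FS21}.

To analyse the exposures, we introduce networks that can be run without looking at most individual weights. For an active neuron, let $X_i[s]$ be its position at the last grid time or its last release, whichever is later. Define
\[
\gamma_i(s):=\lambda\bigl((-\eta)\vee(X_i(s)-X_i[s])\wedge\eta\bigr),
\]
with $\gamma_i(s):=0$ if $i$ is inactive or $s>s_n$. For $\Sigma\subset\{1,\dots,N\}$, the \emph{modified network} $\mathcal N_\Sigma$ on $[0,s_n]$ follows the rules of the original network, with two changes.
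\begin{itemize}
\item A neuron $i\in\Sigma$ has drift $b-\lambda X_i(s)+\gamma_i(s)$.
\item A neuron $i\notin\Sigma$ has drift $b-\lambda X_i[s]$. It becomes \emph{watched} at the first grid time of an active period at which $X_i\le\eta$, and it stays watched until it fires. It fires at the first time at which it is watched and $X_i\le0$.
\end{itemize}
These rules determine the trajectory from the \emph{data} $(\boldsymbol\omega,w)$, where $\boldsymbol\omega=(\omega_i)_{i\le N}$. For $i\notin\Sigma$, let $\cC_i$ be the set of cells at whose start $i$ is watched, together with the cells in which $i$ is released. Let $\mathfrak C$ be the family of sets of cells that are unions of at most $2R$ intervals, each of at most $\ell/h+2$ cells. Then $|\mathfrak C|\le(n+1)^{4R}$.

In the original network, define $\tilde B_i$ by
\[
\tilde B_i(\ck^N(s))=B_i(\ck^N(s))-\int_0^s\gamma_i\,d\ck^N .
\]
Let $\tilde{\boldsymbol\omega}$ be $\boldsymbol\omega$ with each $B_i$ replaced by $\tilde B_i$.

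\begin{lem}[Reduction to a modified network]\label{lem:reduce}
Let $\Sigma$ be the set of neurons that are not regular. On $[0,s_n]$, the original network coincides with $\mathcal N_\Sigma$ run with the data $(\tilde{\boldsymbol\omega},w)$, and $\cC_i\in\mathfrak C$ for all $i\notin\Sigma$. Moreover, for every measurable set $A$ of data,
\begin{equation}\label{eq:girsanov}
\Prob\bigl((\tilde{\boldsymbol\omega},w)\in A\bigr)\le\Prob\bigl((\boldsymbol\omega,w)\in A\bigr)^{1/2}e^{C\eta^2N}.
\end{equation}
\end{lem}

\begin{proof}
In terms of $\tilde B_i$, each neuron of the original network has drift $b-\lambda X_i+\gamma_i$. For a regular neuron this equals $b-\lambda X_i[s]$, by (a). Also by (a), a regular neuron cannot reach zero in a cell that it starts above $\eta$ or in which it is released. So it fires only while watched, and the original trajectory obeys the rules of $\mathcal N_\Sigma$. Condition (b) gives $\cC_i\in\mathfrak C$.

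As functions of real time, the $\gamma_i$ are adapted to the filtration generated by the Brownian motions, enlarged at time zero by all other data. They are bounded by $\lambda\eta$ and vanish after time $S+1$. Let $\mathcal E$ be the Girsanov density under which $(\tilde{\boldsymbol\omega},w)$ has the law of $(\boldsymbol\omega,w)$. Then $\E[\mathcal E^{-1}]\le e^{\lambda^2\eta^2(S+1)N}$. Writing $1=\mathcal E^{1/2}\mathcal E^{-1/2}$ and applying the Cauchy--Schwarz inequality gives \eqref{eq:girsanov}.
\end{proof}

Order the types lexicographically, with $1$ before $0$. Divide $\{1,\dots,N\}$ into consecutive intervals $I_a$ of lengths $N_a$ in this order. The next lemma says that sorting the senders by type leaves the rows i.i.d.

\begin{lem}[Sorting by type]\label{lem:sort}
Fix a deterministic set $\Sigma$ and run $\mathcal N_\Sigma$ with the data $(\boldsymbol\omega,w)$. There is a matrix $w^\Sigma$, which is a measurable function of the data, such that $(\boldsymbol\omega,w^\Sigma)$ has the law of $(\boldsymbol\omega,w)$ and
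\begin{equation}\label{eq:sort}
\sum_{j:a_j=a}w_{ij}=\sum_{l\in I_a}w^\Sigma_{il}
\end{equation}
whenever $i\notin\Sigma$ and $a(c)=0$ for all $c\in\cC_i$.
\end{lem}

\begin{proof}
We rearrange the rows $i\notin\Sigma$ while running the network. At each stage, such a row is an array of $N$ positions, each holding the weight of a known sender. The array is cut into consecutive \emph{segments} whose sums have been revealed. Initially the row is a single segment. Let $\mathcal G$ be generated by $\boldsymbol\omega$, the rows in $\Sigma$, and all sums revealed so far. We use two operations, each chosen in a $\mathcal G$-measurable way:
\begin{itemize}
\item[(1)] permute positions within segments;
\item[(2)] cut segments and reveal the sums of the pieces.
\end{itemize}
We claim that the conditional law of the matrix given $\mathcal G$ is always invariant under permutations within segments. This holds initially, because the entries are i.i.d. If it holds, operation (1) leaves the conditional law unchanged. Operation (2) preserves the claim, because the new sums are invariant under permutations within the new segments. Thus no operation changes the joint law of $\boldsymbol\omega$ and the matrix. We perform a bounded number of operations and call the result $w^\Sigma$.

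Row $i\notin\Sigma$ is treated as follows in cell $c$.
\begin{itemize}
\item If $i$ is watched at the start of the cell, then at the start of each delivery we move the sender to the front of its segment and cut it off. This reveals its weight.
\item If $i$ is released in the cell, we do the same for all senders of the cell, but only once the cell has ended.
\item Otherwise we wait until the cell has ended. In each segment we then move the senders of the cell to the front and cut behind them.
\end{itemize}
These choices are $\mathcal G$-measurable, because the revealed sums suffice to run $\mathcal N_\Sigma$. Indeed, only watched neurons and neurons in $\Sigma$ can fire during a cell, and each of their kicks is known when it begins. For any other active neuron we need only the position at the end of the cell. Its drift is frozen, so this position is determined by the sum of its kicks during the active part of the cell. That sum has been revealed.

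Finally, consider a word of length $c$ that vanishes on $\cC_i\cap\{1,\dots,c\}$. By induction on $c$, after cell $c$ the senders whose type begins with this word form one segment of row $i$, at the positions that the lexicographic order assigns to the word. This is because, in all three cases, the senders of the current cell end up at the front of their former segment. Taking $c=n$ gives \eqref{eq:sort}.
\end{proof}

\subsection{The input is asymptotically Gaussian}

\begin{prop}[Gaussian input]\label{prop:gauss}
Fix finitely many times $u_k\le S$ and real numbers $\alpha_k$. Let $\psi$ be a Lipschitz function, bounded by $1$, of finitely many $\xi_k$ and $\varsigma_k$ and of $B$ on a compact interval. Then, in probability,
\begin{equation}\label{eq:gauss}
\frac1N\sum_i\psi(\omega_i)\exp\Bigl(\mathrm i\sum_k\alpha_kY_i(u_k)\Bigr)-\mathbb W(\psi)\exp\Bigl(-\frac{g^2}2\sum_{k,l}\alpha_k\alpha_lQ^N(u_k,u_l)\Bigr)\longrightarrow0 .
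\end{equation}
\end{prop}

\begin{proof}
We let $N\to\infty$, then $h\downarrow0$, and finally $\delta\downarrow0$, where $\delta$ is introduced below. Constants may depend on $\psi$ and the $\alpha_k$.

\emph{Step 1: passage to types.} By \eqref{eq:modulus} and the Lipschitz continuity of $Q^N$, we may replace each $u_k$ by the grid time with index $\lceil u_k/h\rceil$. Then $\sum_k\alpha_k\hat M_j(u_k)=f(a_j)$ for a deterministic function $f$ on $\mathcal T$ with $|f|\le C$. For $\cC\in\mathfrak C$, put $f_\cC(a):=f(a)$ if $a(c)=1$ for some $c\in\cC$, and $f_\cC(a):=0$ otherwise.

Let $\mathcal M$ be the compact set of probability vectors $\pi$ on $\mathcal T$ with $\sum_a\pi_aa(c)\le2h/g^2$ for every $c$. It contains $\pi^N:=(N_a/N)_a$, and
\begin{equation}\label{eq:small}
\sum_a\pi_af_\cC(a)^2\le C\ell,\qquad \pi\in\mathcal M,\ \cC\in\mathfrak C.
\end{equation}
Apply Lemma \ref{lem:union} to all matrices $(f_{\cC_i}(a_j))_{i,j}$, where the $\cC_i$ range over $\mathfrak C$ and the $a_j$ range over type assignments with frequencies in $\mathcal M$. There are at most $(n+1)^{5RN}$ of them. Hence
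\begin{equation}\label{eq:exceptional}
\limsup_{N\to\infty}\E\max\frac1N\sum_i\Bigl|\sum_j\bar w_{ij}f_{\cC_i}(a_j)\Bigr|\le C\sqrt{\ell\log(1/h)} .
\end{equation}

\emph{Step 2: concentration for i.i.d.\ data.} Given $\pi\in\mathcal M$, divide $[0,1]$ into intervals of lengths $\pi_a$ in lexicographic order. For $\beta\in C[0,1]$, let $\beta(f,\pi)$ be the sum over $a$ of $f(a)$ times the increment of $\beta$ over the interval of $a$. Define
\[
\Phi_1(\omega,\beta,\pi):=\psi(\omega)e^{\mathrm i\beta(f,\pi)},\qquad \Phi_2(\omega,\beta,\pi):=2\wedge\max_{\cC\in\mathfrak C}|\beta(f_\cC,\pi)| .
\]
Let $\bar\Phi_1(\pi)$ and $\bar\Phi_2(\pi)$ be their expectations when $\omega\sim\mathbb W$ and $\beta/g$ is an independent Brownian motion. By \eqref{eq:small} and the standard bound for a maximum of Gaussian variables,
\[
\bar\Phi_1(\pi)=\mathbb W(\psi)\exp\Bigl(-\frac{g^2}2\sum_a\pi_af(a)^2\Bigr),\qquad \bar\Phi_2(\pi)\le C\sqrt{\ell\log(1/h)} .
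\]
In particular, $\bar\Phi_1(\pi^N)$ is the second term of \eqref{eq:gauss}.

Let $\beta_i$ be the linear interpolation of $l/N\mapsto\sum_{j\le l}\bar w_{ij}$, and set
\[
\Xi(\boldsymbol\omega,w):=\max_{k=1,2}\,\sup_{\pi\in\mathcal M}\Bigl|\frac1N\sum_i\Phi_k(\omega_i,\beta_i,\pi)-\bar\Phi_k(\pi)\Bigr| .
\]
Since $N\E|\bar w_{ij}|^3\to0$, Donsker's theorem applies to $\beta_i$. The $\Phi_k$ are bounded and jointly continuous, and $\mathcal M$ is compact. The law of large numbers therefore gives $\E[\Xi]\to0$. Changing one pair $(\omega_i,\beta_i)$ changes $\Xi$ by at most $2/N$. By the bounded differences inequality \cite{McD89}, for every $\delta>0$ and all large $N$,
\begin{equation}\label{eq:conc}
\Prob(\Xi>\delta)\le e^{-\delta^2N/8}.
\end{equation}
It is essential that this exponent does not depend on $h$.

\emph{Step 3: union over the exceptional sets.} Choose $\eps\in(0,\delta]$, depending only on $\delta$, so that there are at most $e^{\delta^2N/16}$ sets $\Sigma$ with $|\Sigma|\le\eps N$. Let $A$ be the set of data such that $\Xi(\boldsymbol\omega,w^\Sigma)>\delta$ for at least one of these sets. By Lemma \ref{lem:sort} and \eqref{eq:conc}, $A$ has probability at most $e^{-\delta^2N/16}$. Hence, for small $h$, \eqref{eq:girsanov} gives
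\[
\Prob\bigl((\tilde{\boldsymbol\omega},w)\in A\bigr)\le e^{(C\eta^2-\delta^2/32)N}\longrightarrow0 .
\]

\emph{Step 4: conclusion.} Let $\Sigma$ be the set of neurons that are not regular. By Lemma \ref{lem:regular} and Step 3, we may work on the event that $|\Sigma|\le\eps N$ and $(\tilde{\boldsymbol\omega},w)\notin A$. Form $w^\Sigma$ from the data $(\tilde{\boldsymbol\omega},w)$, and let $\beta_i^\Sigma$ be the centred partial sum processes of its rows. By Lemma \ref{lem:reduce} and \eqref{eq:sort}, for $i\notin\Sigma$,
\[
\sum_j\bar w_{ij}f(a_j)-\beta_i^\Sigma(f,\pi^N)=\sum_j\bar w_{ij}f_{\cC_i}(a_j)-\beta_i^\Sigma(f_{\cC_i},\pi^N).
\]
Also, $|\psi(\omega_i)-\psi(\tilde\omega_i)|\le C\eta$. So the first term of \eqref{eq:gauss} differs from $N^{-1}\sum_i\Phi_1(\tilde\omega_i,\beta_i^\Sigma,\pi^N)$ by at most
\[
2\eps+C\eta+\frac1N\sum_{i\notin\Sigma}\Bigl|\sum_j\bar w_{ij}f_{\cC_i}(a_j)\Bigr|+\frac1N\sum_i\Phi_2(\tilde\omega_i,\beta_i^\Sigma,\pi^N).
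\]
The third term is controlled by \eqref{eq:exceptional}. Since $(\tilde{\boldsymbol\omega},w)\notin A$, the averages of $\Phi_1$ and $\Phi_2$ are within $\delta$ of $\bar\Phi_1(\pi^N)$ and $\bar\Phi_2(\pi^N)$. As $\ell\log(1/h)\to0$, the result follows.
\end{proof}

\subsection{Identification of the limit points}

\begin{prop}[Limit points are solutions]\label{prop:limit}
Let $(\ck,Q,\mathbf P)$ be a limit in law of $(\ck^N,Q^N,\mathbf P^N)$ along a subsequence. Almost surely, $\ck$ and the law of $Y$ under $\mathbf P$ form a solution of \eqref{eq:MF}, and $\mathbf P$ is the corresponding law of $(\omega,Y,\boldsymbol\tau)$.
\end{prop}

\begin{proof}
By Skorokhod's representation theorem, we may assume almost sure convergence. Apply Proposition \ref{prop:gauss} to a countable determining family of $(\psi,\alpha_k,u_k)$, with $S$ arbitrary. It shows that almost surely, under $\mathbf P$, the variable $\omega$ has law $\mathbb W$, and $Y$ is an independent centred Gaussian process with covariance $g^2Q$. Fix such a realisation.

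By Lemma \ref{lem:hitting}, the sequence $\boldsymbol\tau$ consists, $\mathbf P$-almost surely, of the spike times of the neuron driven by $(\ck,Y)$. The same lemma shows that each $M(s)$ is a bounded and $\mathbf P$-almost surely continuous function of $\boldsymbol\tau$, and that $\cL(s):=\E_{\mathbf P}[M(s)]$ is continuous in $s$. By monotonicity, $\cL^N\to\cL$ locally uniformly. Passing to the limit in \eqref{eq:idle} gives the formula for the clock.

The spikes emitted by any time $u$ form an initial segment of the order of delivery. Therefore $\hat M_j(s)-M_j(u)$ has the same sign for all $j$, and
\[
\frac1N\sum_j|\hat M_j(s)-M_j(u)|=|\cD^N(s)-\cL^N(u)| .
\]
For $u=\theta(s)$ the right-hand side tends to zero. Hence $Q(s,s')=\E_{\mathbf P}[M(\theta(s))M(\theta(s'))]$.
\end{proof}

\section{Global uniqueness}\label{sec:unique}

We now prove the uniqueness part of Theorem \ref{thm:unique}. This section does not use the finite network.

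\subsection{The noise on short intervals}

\begin{lem}[Brownian windows]\label{lem:window}
For any solution, the increments of $W=B\circ\ck-Y$ on an interval of length less than $r$ are those of a standard Brownian motion. Increments of $W$ over disjoint intervals always have non-negative covariance.
\end{lem}

\begin{proof}
The second claim is immediate from \eqref{eq:MF}, because $M\circ\theta$ is non-decreasing.

For the first, let $s<s'<s+r$. Almost surely, every spike time $u\in(\theta(s),\theta(s')]$ satisfies $\cL(u)>\cD(s)$, since no spikes occur on an interval where $\cL$ is constant. If such a $u$ is smaller than $s$, then for all $u'\in[u,s]$,
\[
u'-g^2\cL(u')<s-g^2\cD(s)=\ck(s),
\]
and so $\ck(u)=\ck(s)$. Since also $u\le\theta(s')\le s'$, all these spikes have real times in $[\ck(s),\ck(s')]$. This interval is shorter than $r$, so there is at most one of them. Consequently $\Var(Y(s')-Y(s))=g^2(\cD(s')-\cD(s))$, and $\Var(W(s')-W(s))=s'-s$. These variances determine the law of the centred Gaussian increments.
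\end{proof}

\subsection{A Gaussian comparison}

The following lemma is a form of Slepian's interpolation \cite{Sle62}, with the maximum smoothed as in \cite{CCK15}. Only cross-covariances vary, so only mixed derivatives appear.

\begin{lem}[Changing a cross-covariance]\label{lem:compare}
Let $(x,y)$ and $(\tilde x,\tilde y)$ be jointly Gaussian pairs of continuous processes on compact intervals, such that $x$ has the law of $\tilde x$ and $y$ has the law of $\tilde y$. Suppose that, for a closed interval $I$,
\[
|\Cov(x(u),y(v))-\Cov(\tilde x(u),\tilde y(v))|\le\delta\,\one_{v\in I}.
\]
Let $\psi(x,z)$ be bounded and Lipschitz. Let $\Lambda(x,z)$ be a bounded upper semicontinuous function that dominates the local Lipschitz constant of $\psi(\cdot,z)$ at $x$, for the uniform norm. Put $\Psi(x,z):=\int_0^z\psi(x,z')\,dz'$. Then
\[
\bigl|\E\Psi(x,\max y)-\E\Psi(\tilde x,\max\tilde y)\bigr|\le\delta\sup_{\alpha\in[0,1]}\E_\alpha\bigl[\Lambda(x,\max y)\,\one_{\{\max_Iy=\max y\}}\bigr].
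\]
Here $\E_\alpha$ refers to the Gaussian law with the common mean whose covariance is the convex combination, with weight $\alpha$, of the two covariances.
\end{lem}

\begin{proof}
Replace $x$ by the linear interpolation of its values $x_k$ on a finite grid, and replace $y$ by its grid values $y_l$. Mollify $\psi$, and replace the maximum by $\bar y:=\eps\log\sum_le^{y_l/\eps}$. The partial derivatives $\pi_l$ of $\bar y$ form a probability vector. Gaussian integration by parts gives
\[
\frac{d}{d\alpha}\E_\alpha\Psi(x,\bar y)=\sum_{k,l}\bigl(\Cov(\tilde x_k,\tilde y_l)-\Cov(x_k,y_l)\bigr)\,\E_\alpha\bigl[\partial_{x_k}\psi(x,\bar y)\,\pi_l\bigr].
\]
The right-hand side is bounded in absolute value by $\delta\,\E_\alpha[\sum_k|\partial_{x_k}\psi|\sum_{l\in I}\pi_l]$. Integrate over $\alpha$, remove the smoothing, and then refine the grid. By upper semicontinuity, the upper limit of the bounded integrand is at most $\Lambda(x,\max y)\one_{\{\max_Iy=\max y\}}$. The reverse Fatou lemma completes the proof.
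\end{proof}

\subsection{Proof of uniqueness}

Take two solutions, and mark the second by tildes. Let $s_0$ be the supremum of the times $s$ such that the clocks, and the laws of $W$ and $\tilde W$, agree on $[0,s]$. By \eqref{eq:passage}, the laws of the spike trains then agree up to $s_0$. If $s_0=\infty$, the solutions coincide by \eqref{eq:MF}. We suppose that $s_0<\infty$ and show that the agreement extends to $s_0+h$ for some $h>0$. Constants may depend on $s_0$, but not on $h$.

We use one estimate twice. Suppose that $|\cL-\tilde\cL|\le C\Delta$ on $[0,s_0+h]$, where $h<r$. The formula for the clock in \eqref{eq:MF} gives
\begin{equation}\label{eq:clocks}
|\ck-\tilde\ck|+|\cD-\tilde\cD|\le C\Delta\qquad\text{on }[0,s_0+h].
\end{equation}
Let $U'$ be defined by \eqref{eq:U} with the clock $\ck$ and the noise $\tilde W$. Then $U'=\tilde U$ on $[0,s_0]$. Doob's inequality for the Brownian part, and integration by parts for the drift, yield
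\begin{equation}\label{eq:paths}
\Bigl\|\sup_{[0,s_0+h]}|U'-\tilde U|\Bigr\|_{L^2}\le C\Delta .
\end{equation}

\emph{The case $s_0=0$.} On $[0,h]$, both noises are Brownian motions and $\cL(s)=\E[F_0(m^0_s)]$. Let $\Delta:=\sup_{[0,h]}|\cL-\tilde\cL|$. Since $p_0(0)=0$, we have $|F_0(m)-F_0(\tilde m)|\le C(m+\tilde m)|m-\tilde m|$. By \eqref{eq:paths} and the Cauchy--Schwarz inequality, $\Delta\le C\sqrt h\,\Delta$. Thus $\Delta=0$ for small $h$, and the clocks agree on $[0,h]$.

\medskip
From now on, let $s_0>0$. Put
\[
s_1:=s_0-\tfrac12(s_0\wedge r),\qquad s_2:=s_0-\sqrt h,\qquad I:=[s_0,s_0+h],
\]
where $h<r/2$ is so small that $s_2-s_1\ge(s_0-s_1)/2$. By Lemma \ref{lem:window}, both noises are Brownian on $[s_1,s_0+h]$. Let $R$ bound the number of spikes up to time $s_0+r$. With $\tau_0:=0$, define
\[
\Delta:=\sup\bigl|\Prob(\tau_l\le u,\ \tau_k\le v)-\Prob(\tilde\tau_l\le u,\ \tilde\tau_k\le v)\bigr|,
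\]
where the supremum is over $0\le l<k\le R$, $u\le s_1$ and $v\in I$.

\emph{Step 1: $\Delta$ controls the inputs.} Summing over $k$ and $l$ gives, for $u\le s_1$ and $v\le s_0+h$,
\[
|\cL(v)-\tilde\cL(v)|\le R\Delta,\qquad\bigl|\E[M(u)M(v)]-\E[\tilde M(u)\tilde M(v)]\bigr|\le R^2\Delta .
\]
So \eqref{eq:clocks} and \eqref{eq:paths} hold. We have $\theta=\tilde\theta$ on $[0,s_0]$. For $v\in I$, the monotonicity of $M$ gives
\[
\E\bigl|M(\theta(v))-M(\tilde\theta(v))\bigr|=\bigl|\cL(\theta(v))-\cL(\tilde\theta(v))\bigr|\le|\cD(v)-\tilde\cD(v)|+\bigl|(\tilde\cL-\cL)(\tilde\theta(v))\bigr|\le C\Delta .
\]
As $M\le R$, the last line of \eqref{eq:MF} now shows that, for $u\le s_1\le v\le s_0+h$,
\begin{equation}\label{eq:cross}
\bigl|\Cov(W(u),W(v)-W(s_1))-\Cov(\tilde W(u),\tilde W(v)-\tilde W(s_1))\bigr|\le C\Delta\,\one_{v>s_0}.
\end{equation}
If $\Delta=0$, then the clocks and the laws of the noises agree on $[0,s_0+h]$. It therefore suffices to prove that $\Delta\le o(1)\Delta$ as $h\downarrow0$.

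\emph{Step 2: integrating out the resets and refractory periods.} Fix $l$ and $u\le s_1$. For $k\ge l\vee1$, put $H_k(v):=\Prob(\tau_l\le u,\tau_k\le v\mid W)$. Given $W$, and on the event $\{\tau_l\le u\}$, the real time of the $k$-th release has the sub-density
\[
\vartheta_k(t)=\int q(t-\ck(v))\,dH_k(v)=\int H_k(v)\,q'(t-\ck(v))\,d\ck(v).
\]
By \eqref{eq:passage},
\begin{equation}\label{eq:renewal}
H_{k+1}(v)=\int_0^{\ck(v)}G_t(U)\,dt,\qquad G_t(U):=\vartheta_k(t)\,F\bigl(e^{-\lambda t}m^{\rho(t)}_v\bigr).
\end{equation}
For $l=0$ the recursion starts from $H_1(v)=F_0(m^0_v)$. For $l\ge1$ it starts from $H_l(v)=\Prob(\tau_l\le u\wedge v\mid W)$, which is given by the case $l=0$.

The maxima $m$ are Lipschitz functions of $U$ for the uniform norm. By induction, so are $H_k(v)$ and $\vartheta_k(t)$, uniformly on bounded sets of $v$ and $t$. Moreover, $\vartheta_k$ is bounded and Lipschitz in $t$. If $t\le\ck(s_0)+h$, then $t-r<\ck(s_1)$. In that case $\vartheta_k(t)$ depends only on $U|_{[0,s_1]}$, and it is the same function of this path for both solutions.

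Fix $v\in I$. We compare $\E H_{k+1}(v)$ with $\E\tilde H_{k+1}(v)$ by changing in turn the law of the noise, the coefficients of $U$, and the release times. The term $F_0(m_v^0)$ is covered by the estimates for $G_t$ below, with $t=0$, $\vartheta_k=1$ and $F_0$ in place of $F$.

The small factor comes from the event
\[
E_h(U):=\Bigl\{\min_IU\le\min_{[s_2,s_0]}U\Bigr\}.
\]
The difference $U(s_0)-\min_IU$ is of order $h^{1/2}$. On the other hand, $h^{-1/4}(U(s_0)-\min_{[s_2,s_0]}U)$ converges in law to a strictly positive variable, by Brownian scaling. Hence
\[
\eps_h:=\Prob(E_h(U))+\Prob(E_h(\tilde U))\longrightarrow0 .
\]
Note also that the $t\le\ck(v)$ with $\rho(t)>s_2$ form a set of measure at most $2\sqrt h$.

\emph{Step 3: changing the law of the noise.} The processes $U$ and $U'$ have the same law on $[0,s_1]$, and their increments on $[s_1,s_0+h]$ have the same law. Integration by parts in both variables shows that their cross-covariances satisfy the bound in \eqref{eq:cross}. Writing $\rho=\rho(t)$, we claim that
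\begin{equation}\label{eq:step3}
|\E G_t(U)-\E G_t(U')|\le C\Delta\,(\eps_h+\one_{\rho>s_2}).
\end{equation}
We apply Lemma \ref{lem:compare} with $x=U|_{[0,s_1]}$.

If $\rho>s_1$, take $y=U(\rho)-U$ on $[\rho,v]$ and $\psi(x,z)=\vartheta_k(t)e^{-\lambda t}p(e^{-\lambda t}z)$. Then $\Lambda$ can be taken constant. When $\rho\le s_2$, the maximum of $y$ can be attained in $I$ only on $E_h$. This gives \eqref{eq:step3}.

If $\rho\le s_1$, take $y=U(s_1)-U$ on $[s_1,v]$, and put $\Gamma(x):=x(s_1)-\min_{[\rho,s_1]}x$. Then
\[
m^\rho_v=x(\rho)-x(s_1)+\bigl(\Gamma(x)\vee\max y\bigr).
\]
Up to a function of $x$ alone, $G_t$ therefore equals $\Psi(x,\max y)$ with
\[
\psi(x,z)=\vartheta_k(t)\,e^{-\lambda t}\,p\bigl(e^{-\lambda t}(x(\rho)-x(s_1)+z)\bigr)\one_{z>\Gamma(x)} .
\]
Replace the indicator by $1\wedge\eps^{-1}(z-\Gamma(x))^+$. This changes $\Psi$ by at most $C\eps$, and we may take $\Lambda=C+C\eps^{-1}\one_{0\le z-\Gamma(x)\le\eps}$. Lemma \ref{lem:compare} bounds the resulting difference by
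\[
C\Delta\sup_\alpha\Bigl(\Prob_\alpha(E_h)+\eps^{-1}\Prob_\alpha(E_h,\ 0\le Z\le\eps)\Bigr),\qquad Z:=\min_{[\rho,s_1]}U-\min_{[s_0,v]}U .
\]

Under $\Prob_\alpha$, regress the path on $V:=U(s_2)-U(s_1)$. That is, write $U=U^\perp+\kappa V$, with $\kappa$ deterministic and $U^\perp$ independent of $V$. The conclusions of Lemma \ref{lem:window} are preserved by convex combinations of covariances. They show that $\kappa$ is non-decreasing, that $\kappa(s_2)-\kappa(s_1)=1$, and that $\kappa$ is constant on $[s_2,s_0+h]$. Thus $E_h$ depends only on $U^\perp$, while for fixed $U^\perp$ the variable $Z$ decreases in $V$ with slope at most $-1$. Since $\Var(V)\ge(s_0-s_1)/2$,
\[
\Prob_\alpha(E_h,\ 0\le Z\le\eps)\le C\eps\,\Prob_\alpha(E_h)\le C\eps\,\eps_h .
\]
Letting $\eps\downarrow0$ proves \eqref{eq:step3}.

\emph{Step 4: changing the coefficients.} Recall that $U'=\tilde U$ on $[0,s_0]$. If $\rho\le s_2$, then $G_t(U')=G_t(\tilde U)$ outside $E_h(U')\cup E_h(\tilde U)$, an event of probability at most $\eps_h$. By \eqref{eq:paths} and the Cauchy--Schwarz inequality,
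\begin{equation}\label{eq:step4}
|\E G_t(U')-\E G_t(\tilde U)|\le C\Delta\,(\sqrt{\eps_h}+\one_{\rho>s_2}).
\end{equation}

\emph{Step 5: changing the release times.} It remains to replace $\ck$ and $\rho$ by $\tilde\ck$ and $\tilde\rho$ in \eqref{eq:renewal}, with the path $\tilde U$ fixed. Nothing changes for $t\le\ck(s_0)$. After a change of variables, the rest of the integral is
\[
\int_{s_0}^v\vartheta_k(\ck(s))\,\phi(s)\,d\ck(s),\qquad\phi(s):=F\bigl(e^{-\lambda\ck(s)}\tilde m^s_v\bigr).
\]
The second solution gives the same expression with $\tilde\ck$ throughout. By \eqref{eq:clocks} and the compact support of $p$, replacing $\tilde\ck$ by $\ck$ in its integrand costs at most $Ch\Delta$. We are left with $\int_{s_0}^v\vartheta_k(\ck)\,\phi\,d(\ck-\tilde\ck)$.

As $s$ decreases from $v$, the process $\tilde m^s_v=\tilde U(s)-\min_{[s,v]}\tilde U$ is a reflected process with bounded drift and variance rate. The function $F$ is $C^2$, and its derivative has compact support in $(0,\infty)$, so the reflection term does not contribute to It\^o's formula. Hence $\phi$ is, in reversed time, an It\^o process with bounded coefficients that starts from zero. Integration by parts and \eqref{eq:clocks} give
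\[
\E|\Theta(s)|\le C\sqrt h\,\Delta,\qquad\text{where }\ \Theta(s):=\int_s^v\phi\,d(\ck-\tilde\ck).
\]
Since $\vartheta_k\circ\ck$ is bounded and Lipschitz, with deterministic constants, a pathwise integration by parts yields
\[
\E\Bigl|\int_{s_0}^v\vartheta_k(\ck)\,\phi\,d(\ck-\tilde\ck)\Bigr|\le C\,\E|\Theta(s_0)|+C\int_{s_0}^v\E|\Theta(s)|\,ds\le C\sqrt h\,\Delta .
\]

Integrate \eqref{eq:step3} and \eqref{eq:step4} over $t$, add the bounds of Step 5, and take the supremum over $l,k,u$ and $v$. We obtain
\[
\Delta\le C\bigl(\sqrt{\eps_h}+\sqrt h\bigr)\Delta .
\]
Thus $\Delta=0$ for small $h$, which contradicts the definition of $s_0$. This completes the proofs of Theorems \ref{thm:unique} and \ref{thm:conv}. \qed

\section{Remaining questions}

The smoothness in Assumption \ref{ass:neuron} is used in an essential way in Section \ref{sec:unique}, and our results do not cover deterministic resets or refractory periods. A deterministic refractory period would release all participants of an avalanche at the same instant, possibly at the very time of another avalanche. It would be interesting to know whether such coincidences can make the limit random.

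We have also assumed that all weights have the same law. Under Dale's law, the outgoing weights of a neuron share a sign, and large excitatory and inhibitory mean inputs must cancel. Treating that case seems to require a rate of convergence, which our argument does not provide.

Finally, the time $\theta(s)$ in \eqref{eq:MF} reflects our rule that spikes are delivered in order of emission. For purely excitatory interactions the order within a cascade does not affect its outcome. With frozen weights of both signs it enters the covariance of the input, and one may ask how much the sizes of later avalanches depend on it.

\end{document}
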